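\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}

\title[Regularity in codimension two]{On the regularity of a singular variety\\ of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A smooth nondegenerate complex variety $X\subset\mathbb P^{n+2}$ of dimension $n\ge2$ and degree $d$ satisfies the Eisenbud--Goto bound $\reg X\le d-1$. For singular varieties the bound can fail. We prove that it holds in every dimension if $X$ is locally Cohen--Macaulay and its singularities are isolated or, more generally, generic determinantal outside a finite set. Such a variety is in fact $m$-normal for all $m\ge d-n$. Without the Cohen--Macaulay hypothesis we obtain $\reg X\le d$.
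\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Let $X\subset\mathbb P^{n+2}$ be an integral nondegenerate complex variety of dimension $n$ and degree $d$. The regularity conjecture of Eisenbud and Goto \cite{EG} predicts that $\reg X\le d-1$. Gruson, Lazarsfeld and Peskine prove this for curves in \cite{GLP}. For smooth $X$ it is due to Lazarsfeld \cite{Laz} if $n=2$ and to Kwak \cite{Kwak} if $n=3$, and for $n\ge4$ it follows from the normality bound of Alzati \cite{Alz}. In this last range, however, the only smooth examples known are complete intersections. The usual constructions, by degeneracy loci and by liaison, produce determinantal singularities in codimension $4$.

For singular varieties the conjecture is false \cite{MP}, already for surfaces in $\mathbb P^4$ \cite{HK}. The problem is now to find the singularities for which it is true (see \cite{MPS} and \cite{HK}). Niu \cite{Niu} proves it for normal surfaces with rational, Gorenstein elliptic or log canonical singularities, and Niu and Park \cite{NP} for normal threefolds in $\mathbb P^5$ with Cohen--Macaulay Du Bois singularities. In arbitrary dimension it is known under global hypotheses, for instance if $X$ is arithmetically Cohen--Macaulay \cite{EG} or toric \cite{PS}. Eisenbud and Ulrich \cite{EU} obtain a bound close to the conjectured one if $X$ lies on a quadric and has finitely many non-rational points.

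In \S5 we prove the conjecture, for every $n$, when $X$ is locally Cohen--Macaulay and all but finitely many of its points are smooth or generic determinantal. This covers all isolated Cohen--Macaulay singularities, rational or not, as well as the singularities of general degeneracy loci. We show more precisely that $H^1(\mathscr I_X(m))=0$ for $m\ge d-n$, which for $n\ge3$ is stronger than the conjecture requires. If the finitely many exceptional points are completely arbitrary, we fall short of the conjecture by one and get $\reg X\le d$. Their finiteness cannot be dropped: the surface $X_6$ of \cite{HK} is singular along three lines and has degree $33$ and regularity $34$.

As in \cite{Laz} and \cite{Alz}, we project $X$ from a general point onto a hypersurface. Instead of bounding a single vector bundle, we treat the ideals of the multiple loci one at a time. In \S3 we show that the hypersurface is log canonical outside a finite set, and in \S4 we deduce a first vanishing theorem for these ideals. Euler's formula then gains one degree in passing from each ideal to the next.

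\section{Preliminaries and notation}

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^{n+2}$ is integral and nondegenerate, of dimension $n\ge2$ and degree $d$. Its regularity $\reg X$ is the least $m$ such that $H^i(\mathscr I_X(m-i))=0$ for all $i\ge1$, and $X$ is \emph{$m$-normal} if $H^1(\mathscr I_X(m))=0$.

\begin{definition}
A point $p\in X$ is \emph{generic determinantal} if, in an analytic neighbourhood of $p$, the ideal of $X$ is generated by the maximal minors of an $s\times(s+1)$ matrix $M$, with $s\ge1$, whose entries vanish at $p$ and have linearly independent differentials there.
\end{definition}

For $s=1$ this means that $p$ is smooth. By the Hilbert--Burch theorem, $X$ is Cohen--Macaulay at a generic determinantal point and $\coker M\cong\omega_X$ near it. The generic determinantal points with a given $s$ form a smooth locally closed subset of codimension $s(s+1)$ in $\mathbb P^{n+2}$.

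\begin{example}
Let $\mathscr A$ and $\mathscr B$ be vector bundles on $\mathbb P^{n+2}$ of ranks $a$ and $a+1$, with $\mathscr A^\vee\otimes\mathscr B$ globally generated. A general map $\mathscr A\to\mathscr B$ is transverse to the loci of constant rank, so every point of its degeneracy locus is generic determinantal. For instance, we get in this way varieties with a resolution:
\[0\to\mathscr O(-1)^{n+1}\to\Omega^1_{\mathbb P^{n+2}}(1)\to\mathscr I_X(n)\to0,\]
which are not $(n-1)$-normal. For $n=2$ this is the Veronese surface.
\end{example}

\emph{From now on we assume that every point of $X$ outside a finite set $X_0$ is generic determinantal.}

Let $o\in\mathbb P^{n+2}$ be a very general point. Choose coordinates $x_0,\dots,x_{n+1},t$ with $o=(0:\dots:0:1)$, and let $f:X\to P=\mathbb P^{n+1}$ be the projection from $o$. It is finite, and birational onto a hypersurface $Y$ of degree $d$. We put:
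\[\Sigma=f(X_0),\qquad U=P\setminus\Sigma,\qquad \mathscr F_j=\bigoplus_{i=0}^j\mathscr O_P(-i)\,t^i.\]
Let $\mathscr E_j$ be the kernel of the natural map $\mathscr F_j\to f_*\mathscr O_X$. Taking the coefficient of $t^j$ gives exact sequences:
\begin{equation}\label{E:K}
0\to\mathscr E_{j-1}\to\mathscr E_j\to\mathscr K_j(-j)\to0,
\end{equation}
where $\mathscr O_P(-Y)=\mathscr K_0\subset\mathscr K_1\subset\cdots\subset\mathscr O_P$ are the sheaves of the partial elimination ideals of Green \cite{Green}.

\begin{lemma}\label{L:K}
The zero set of $\mathscr K_j$ is the set of points whose fibre has length greater than $j$, and $\mathscr K_d=\mathscr O_P$. If $H^1(\mathscr K_j(m-j))=0$ for $1\le j\le d$, then $X$ is $m$-normal.
\begin{proof}
Each fibre is a subscheme of an affine line with coordinate $t$. So, by Nakayama's lemma, it has length at most $j$ if and only if $\mathscr F_{j-1}\to f_*\mathscr O_X$ is surjective at that point, that is, if and only if $\mathscr K_j=\mathscr O_P$ there. Some cone of degree $d$ containing $X$ misses $o$. Its equation is monic in $t$, so $\mathscr K_d=\mathscr O_P$. Finally, the hypothesis and \eqref{E:K} give $H^1(\mathscr E_d(m))=0$, so that $H^0(\mathscr F_d(m))\to H^0(\mathscr O_X(m))$ is surjective.
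\end{proof}
\end{lemma}

The next result is the step from one ideal to the following one. The first half of its proof is the infinitesimal change of coordinates familiar from the theory of generic initial ideals \cite{Green}.

\begin{proposition}\label{P:Euler}
Let $q\ne-n-2$. If $H^1(\mathscr K_j(q+1))=0$ and $H^1((\mathscr K_{j+1}/\mathscr K_j)(q))=0$, then $H^1(\mathscr K_{j+1}(q))=0$.
\begin{proof}
Let $G=gt^j+\cdots$ be a form of degree $e$ in the ideal $I_X$, of degree at most $j$ in $t$. The last condition says that $G$ has multiplicity at least $e-j$ at $o$. Since $o$ is very general, the forms in $(I_X)_e$ with multiplicity at least $e-j$ at a variable point make up a vector bundle near $o$. So for each $i$ there is a holomorphic family $G_\epsilon\in(I_X)_e$, with $G_0=G$, such that:
\[G_\epsilon(x_0,\dots,x_i+\epsilon t,\dots,x_{n+1},t)\]
has degree at most $j$ in $t$. Differentiating at $\epsilon=0$, we find $\dot G\in I_X$ such that $\dot G+t\,\partial G/\partial x_i$ has degree at most $j$ in $t$. Hence $\dot G=-(\partial g/\partial x_i)t^{j+1}+\cdots$.

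It follows that the partial derivatives define $\mathbb C$-linear maps of sheaves $\partial_i:\mathscr K_j(q+1)\to\mathscr K_{j+1}(q)$. For a local section $g$ of $\mathscr K_j(q)$, Euler's formula gives:
\[\sum_{i=0}^{n+1}\partial_i(x_ig)=(q+n+2)\,g.\]
So the inclusion $\mathscr K_j(q)\subset\mathscr K_{j+1}(q)$ factors, as a map of sheaves of vector spaces, through $\mathscr K_j(q+1)^{n+2}$. Therefore it is zero on $H^1$, and $H^1(\mathscr K_{j+1}(q))$ injects into $H^1((\mathscr K_{j+1}/\mathscr K_j)(q))$.
\end{proof}
\end{proposition}

We will use two classical results. The first combines the Kawamata--Viehweg and Grauert--Riemenschneider theorems.

\begin{theorem}[{\cite[\S4.3]{PAG}}]\label{T:KV}
Let $Z$ be a smooth projective variety and $\mu:Z\to P$ a morphism, generically finite onto its image. Then $R^i\mu_*\omega_Z=0$ and $H^i((\mu_*\omega_Z)(q))=0$ for all $i\ge1$ and $q\ge1$.
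\end{theorem}

The second follows from the exactness of the Eagon--Northcott complex, of its dual and of the Buchsbaum--Rim complex.

\begin{theorem}[{\cite[\S A2.6]{Eis}}]\label{T:EN}
Let $\mathscr A\to\mathscr B$ be a map of vector bundles on $P$, with $\operatorname{rk}\mathscr A-\operatorname{rk}\mathscr B=l-1\ge1$ and cokernel $\mathscr Q$. Suppose that the scheme $N$ defined by its maximal minors is nonempty and has codimension at least $l$. Then $N$ is Cohen--Macaulay of pure codimension $l$, $\mathscr Q$ is a maximal Cohen--Macaulay $\mathscr O_N$-module, and:
\[\omega_N\cong\Sym^{l-1}\mathscr Q\otimes\omega_P\otimes\det\mathscr B\otimes(\det\mathscr A)^{-1}.\]
\end{theorem}

For log canonical pairs we refer to \cite{KM}. A \emph{log canonical centre} is the centre of a divisor of discrepancy $-1$. These notions can be read off any log resolution, algebraic or analytic, and so they are compatible with pull-back by submersions.

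\section{The fibres of a general projection}

In this section we describe $f$ over $U$. The local model is the space $V_k=\Mat_{k\times k}(\mathbb C)\times\mathbb C^k$ of pairs $(T,v)$, together with the divisor $\Delta_k$ of the function:
\[\delta(T,v)=\det(v,Tv,\dots,T^{k-1}v).\]
The first assertion of the following lemma is also a consequence of the computation of the $b$-function of $\delta$ in \cite{Wal}.

\begin{lemma}\label{L:cyc}
The pair $(V_k,\Delta_k)$ is log canonical, and $T$ has distinct eigenvalues at the general point of every log canonical centre. The same holds for a product of such pairs, for the matrix in each factor.
\begin{proof}
We use the Hessenberg form of a pair. Let $\widetilde V$ be the variety of triples $(F_\bullet,T,v)$, where $F_\bullet$ is a complete flag in $\mathbb C^k$, $v\in F_1$ and $TF_j\subset F_{j+1}$ for all $j$. It is a vector bundle over the flag variety. The projection $\sigma:\widetilde V\to V_k$ is proper, and it is an isomorphism where $\delta\ne0$.

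Up to the action of $GL_k$, every point of $\widetilde V$ lies in the chart in which $\sigma$ is:
\[(u,T,h_0)\mapsto(uTu^{-1},h_0ue_1).\]
Here $u$ is lower unitriangular and $T_{ij}=0$ for $i\ge j+2$. Put $h_j=T_{j+1,j}$ for $1\le j<k$. Then:
\[\delta\circ\sigma=\prod_{j=0}^{k-1}h_j^{k-j}.\]
By invariance it suffices to compute the Jacobian of $\sigma$ at $u=1$. It is the determinant of the linear map sending a strictly lower triangular matrix $\xi$ to the numbers $h_0\xi_{i1}$, for $i\ge2$, and $[\xi,T]_{ij}$, for $i\ge j+2$. Now $[\xi,T]_{ij}$ is $h_j\xi_{i,j+1}$ plus terms involving only the first $j$ columns of $\xi$. So the map is triangular, with determinant $\pm\prod h_j^{k-j-1}$.

Hence the divisor of $\sigma^*(dT\wedge dv/\delta)$ is minus the reduced normal crossing divisor $h_0\cdots h_{k-1}=0$. The pair is therefore log canonical, and its centres are the images of the intersections of the subbundles $\{v=0\}$ and $\{TF_j\subset F_j\}$. Each intersection is irreducible and contains all the pairs $(T,0)$ with $T$ diagonal. For a product we take the product of the resolutions.
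\end{proof}
\end{lemma}

Let $y\in Y\cap U$, let $L$ be the corresponding line through $o$, and let $p_1,\dots,p_r$ be the points of $X\cap L$. Near $p_i$ we use as coordinates those of $P$ and $\tau=t-t(p_i)$, in an affine chart. Let $M_i$ be the matrix defining $X$ at $p_i$. After multiplying it by invertible matrices depending only on $\tau$, we can suppose that:
\[M_i=(N_i\,|\,w_i),\qquad M_i|_L=(D_i\,|\,0),\qquad D_i=\operatorname{diag}(\tau^{\lambda_{i1}},\dots,\tau^{\lambda_{is_i}}).\]
The partition $\lambda_i$ is determined by the module $\omega_X\otimes\mathscr O_{L,p_i}$, and $k_i=\sum_j\lambda_{ij}$ is the length of $X\cap L$ at $p_i$.

Since $N_i|_L$ is injective, $\coker N_i$ is a free module of rank $k_i$ over the analytic local ring of $P$ at $y$. Choose a basis. Let $T_i$ be the matrix of multiplication by $\tau$ and let $v_i$ be the class of the column $w_i$. We obtain a holomorphic germ:
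\[\varphi=(T_i,v_i)_{i}:(P,y)\to V=\prod_iV_{k_i},\]
with $T_i(y)$ nilpotent and $v_i(y)=0$. For $y'$ near $y$, the part of $f^{-1}(y')$ near $p_i$ is defined by the characteristic polynomial of $T_i(y')$ acting on:
\begin{equation}\label{E:fib}
\mathbb C^{k_i}/\mathbb C[T_i(y')]\,v_i(y').
\end{equation}
The group $G=\prod(GL_{k_i}\times\mathbb C)$ acts on $V$, by $(g,a)(T,v)=(gTg^{-1}+a,gv)$ in each factor.

For smooth $X$ the next proposition is a form of the general projection theorem of Mather \cite{Mather} and of Gruson and Peskine \cite{GP2}. We adapt the proof by secant sheaves due to Ran \cite{Ran}.

\begin{proposition}\label{P:tr}
For every $y\in Y\cap U$ the germ $\varphi$ is transverse to the $G$-orbit of $\varphi(y)$.
\begin{proof}
Put $R_i=\mathscr O_{L,p_i}$ and $\overline M_i=M_i|_L$. Let $\mathcal T_i\subset\Mat_{s_i\times(s_i+1)}(R_i)$ be the submodule of the matrices $A\overline M_i+\overline M_iB$. It contains every matrix divisible by $\tau^{k_i}$, and it contains $\tau\,d\overline M_i/d\tau$. So:
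\[Q_i=\Mat_{s_i\times(s_i+1)}(R_i)\big/\big(\mathcal T_i+\mathbb C\,d\overline M_i/d\tau\big)\]
is an $R_i$-module of finite length. The differentials $dM_i$ induce an $\mathscr O_L$-linear map from the normal bundle of $L$:
\[\psi:\mathscr N_L\to Q=\bigoplus_iQ_i.\]
It is surjective, because the entries of $M_i$ have independent differentials.

We show that $\ker\psi$ is generated at $o$ by its global sections. Consider the tuples $(L',p_1',\dots,p_r',o')$ such that $L'$ is a line missing $X_0$, $o'\in L'\setminus X$, and $L'$ meets $X$ exactly in the distinct points $p'_i$, with partitions $\lambda_i$. They form a constructible set, and only finitely many such sets occur. Divide them into finitely many smooth locally closed varieties. The point $o$ is a regular value of the projection $o'$ on each of these. So, for any vector in the fibre of $\mathscr N_L$ at $o$, there is an arc $(L_\epsilon,p_i(\epsilon),o(\epsilon))$ of such tuples whose normal field $\nu\in H^0(\mathscr N_L)$ takes this value at $o$.

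Parametrize $L_\epsilon$ by $\gamma(\epsilon,\tau)$, with $\gamma(\epsilon,0)=p_i(\epsilon)$. The matrices $M_i(\gamma(\epsilon,\tau))$ all have the same Smith normal form. So modulo $\tau^{k_i+1}$ they lie in one orbit of the algebraic group of row and column operations, and their derivative at $\epsilon=0$ lies in $\mathcal T_i$. Thus $\psi(\nu)=0$, as wanted.

It follows that $\ker\psi$ is a sum of line bundles of nonnegative degree on $L$. Hence $H^1((\ker\psi)(-o))=0$, and the map:
\begin{equation}\label{E:sur}
T_yP=H^0(\mathscr N_L(-o))\to Q
\end{equation}
is surjective.

It remains to identify $Q$. Put $C_i=\coker D_i$. Separating the last column, we have:
\[Q_i=\frac{\Mat_{s_i\times s_i}(R_i)}{\{AD_i+D_iB\}+\mathbb C\,dD_i/d\tau}\oplus C_i.\]
Both $\Mat_{s_i\times s_i}(R_i)/\{AD_i+D_iB\}$ and $\Mat_{k_i\times k_i}(\mathbb C)/\{[A,T_i(y)]\}$ are the space $\operatorname{Ext}^1_{R_i}(C_i,C_i)$ of first order deformations of $C_i$. In these two descriptions, the derivatives of $N_i$ and of $T_i$ along a vector of $T_yP$ give the same deformation. The translations of $\tau$ correspond to the multiples of $dD_i/d\tau$ and of the identity. Finally, the derivative of $v_i$ is the class in $C_i$ of the derivative of $w_i$. So $Q$ is the normal space to the orbit of $\varphi(y)$, and \eqref{E:sur} is induced by $d\varphi$.
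\end{proof}
\end{proposition}

Let $U^{\mathrm{nc}}\subset U$ be the open set of points with reduced or empty fibre. At such a point all the $k_i$ are $1$, and the proposition says that $v_1,\dots,v_r$ are part of a coordinate system. So over $U^{\mathrm{nc}}$ the variety $X$ is smooth, $Y$ has normal crossings, and the branches of $Y$ correspond to the points of the fibre. For $l\ge1$, the points of $U^{\mathrm{nc}}$ with exactly $l$ preimages form a set of pure codimension $l$. We call the closures in $P$ of the components of these sets the \emph{strata} of $Y$.

\begin{corollary}\label{C:lc}
\begin{enumerate}
\item The points of $U$ whose fibre has length $k$ and is supported at $r$ points form a set of codimension at least $2k-r$.
\item The pair $(U,Y\cap U)$ is log canonical, and the closure of each of its log canonical centres is a stratum.
\end{enumerate}
\begin{proof}
By Proposition \ref{P:tr} the map $\Phi:G\times P\to V$, $(g,y')\mapsto g\varphi(y')$, is a submersion near $(1,y)$.

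By \eqref{E:fib}, near one of its points the set in (1) is the inverse image under $\varphi$ of the locus where each $v_i$ is zero and each $T_i$ has a single eigenvalue. This locus is $G$-invariant, of codimension $\sum(2k_i-1)=2k-r$. This proves (1).

Let $\Delta\subset V$ be the sum of the divisors $\Delta_{k_i}$. Since $\Phi^*\Delta=G\times\varphi^*\Delta$, Lemma \ref{L:cyc} shows that $(P,\varphi^*\Delta)$ is log canonical near $y$. In particular $\varphi^*\Delta$ is reduced, and by \eqref{E:fib} it equals $Y$. If $W$ is a local branch of a log canonical centre, then $\Phi$ maps $G\times W$ onto a set with nonempty interior in a log canonical centre of $(V,\Delta)$. So at some point of $W$ every $T_i$ has distinct eigenvalues, and this point lies in $U^{\mathrm{nc}}$. There $Y$ has normal crossings, so the centres are the strata.
\end{proof}
\end{corollary}

\section{Logarithmic forms}

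In this section we prove a vanishing theorem for the ideals $\mathscr K_j$, with no condition at the points of $X_0$. We use the weight filtration on logarithmic forms, as Olano does for weighted multiplier ideals in \cite{Olano}. First we separate the branches of $Y$.

\begin{lemma}\label{L:cover}
There are a smooth projective variety $P'$, a generically finite surjective morphism $\rho:P'\to P$, an open set $P^\circ\subset U^{\mathrm{nc}}$ meeting every stratum, and a simple normal crossing divisor $Y'=\sum Y'_a$ on $P'$, such that:
\begin{enumerate}
\item $\rho$ is finite and \'etale over $P^\circ$, and $Y'$ is the closure of $\rho^{-1}(Y\cap P^\circ)$;
\item every component of every intersection $Y'_J=\bigcap_{a\in J}Y'_a$ meets $\rho^{-1}(P^\circ)$;
\item over $U$, the pull-back of forms maps $\omega_P(Y)$ into $\omega_{P'}(Y')$.
\end{enumerate}
\begin{proof}
Choose a point of $U^{\mathrm{nc}}$ on each stratum. Let $R$ be the semilocal ring of $P$ at these points and $\mathfrak r$ its Jacobson radical. Let $A$ be the $R$-algebra given by $f_*\mathscr O_X$. We regard $t$ as an element of $A$, dividing it by a linear form that vanishes at none of the chosen points.

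There is a monic polynomial $\Psi$ of degree $d$ over $R$ whose reduction at each chosen point is separable and vanishes on the fibre. Then $\Psi(t)\in\mathfrak rA=\sum_{i<d}\mathfrak r\,t^i$. So, after changing the coefficients by elements of $\mathfrak r$, we have $\Psi(t)=0$.

The integral closure $R'$ of $R$ in a splitting field of $\Psi$ is \'etale over $R$, and the differences of the roots of $\Psi$ are units in it. Hence $A\otimes R'$ is a product of quotients of $R'$. It is regular, because $A$ is. So the components of the inverse image of $Y$ in $\operatorname{Spec}R'$ are regular. Spreading out, we get $P^\circ$ and a connected finite \'etale cover of it on which the inverse image of $Y$ has simple normal crossings.

By resolution of singularities \cite[Theorem 10.45]{Kol}, this cover has a smooth projective compactification $P'$ over $P$ whose boundary, together with $Y'$, is a simple normal crossing divisor. This gives (1) and (2).

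For (3), let $D\subset P'$ be a prime divisor meeting $\rho^{-1}(U)$ and let $\theta$ generate $\omega_P(Y)$ at the generic point of $\rho(D)$. The valuation $\ord_D$ restricts on $\mathbb C(P)$ to $e\cdot\ord_E$, for some $e\ge1$ and some divisor $E$ over $P$ with centre $\rho(D)$. By the ramification formula (see the proof of \cite[Proposition 5.20]{KM}):
\[1+\ord_D(\rho^*\theta)=e\,(1+a(E;P,Y)),\]
where $a(E;P,Y)$ is the discrepancy. By Corollary \ref{C:lc}, $\rho^*\theta$ has at most a simple pole along $D$, and it has one only if $\rho(D)$ is a stratum. In that case $D$ meets $\rho^{-1}(P^\circ)$, so it is a component of $Y'$ by (1).
\end{proof}
\end{lemma}

Since $X\to Y$ is finite and birational and $Y'_a$ is smooth, the map $Y'_a\to Y$ lifts to $X$. We write $t_a\in H^0(Y'_a,\rho^*\mathscr O_P(1))$ for the pull-back of $t$. By (2), the sections $t_a$, $a\in J$, take distinct values at the general point of each component of $Y'_J$.

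\begin{lemma}\label{L:split}
Let $\alpha:\mathscr H\to\mathscr G$ be a map of coherent sheaves on $P$ which has a section outside a finite set. Then $H^i(\alpha)$ is surjective for all $i\ge1$.
\begin{proof}
Let $\mathscr G'\subset\mathscr H$ be a coherent subsheaf which agrees with the image of the section outside the finite set. Then $\mathscr G'\to\mathscr G$ has kernel and cokernel of finite length, so it is surjective on $H^i$ for $i\ge1$.
\end{proof}
\end{lemma}

\begin{proposition}\label{P:van}
$H^1(\mathscr K_j(q))=0$ for all $j\ge1$ and $q\ge d-n-1$.
\begin{proof}
Let $\mathscr E'_j\subset\rho^*\mathscr F_j$ be the sheaf of the polynomials $G$ such that $G(t_a)=0$ on $Y'_a$ for every $a$. Let $\mathscr W_l\subset\mathscr O_{P'}$ be the ideal of the union of the $Y'_J$ with $|J|=l+1$, where $Y'_\emptyset=P'$. Thus $\mathscr W_{-1}=0$ and $\mathscr W_{n+1}=\mathscr O_{P'}$, and the residue maps give:
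\[\omega_{P'}(Y')\otimes\mathscr W_l/\mathscr W_{l-1}\cong\bigoplus_{|J|=l}\omega_{Y'_J}.\]
Filter $\omega_{P'}(Y')\otimes\mathscr E'_j$ by requiring that all the coefficients lie in $\mathscr W_l$. The $l$-th graded piece embeds in $\bigoplus_{|J|=l}\omega_{Y'_J}\otimes\rho^*\mathscr F_j$.

The component of index $J$ of an element of the image vanishes at $t=t_a$ for all $a\in J$. These values are generically distinct, so the component is divisible by the monic polynomial $\prod_{a\in J}(t-t_a)$. Conversely, let $z_b$ be local equations of the $Y'_b$ and let $\tilde t_a$ be local extensions of the $t_a$. Then the multiples of:
\[\prod_{b\notin J}z_b\prod_{a\in J}(t-\tilde t_a)\]
of degree at most $j$ lie in $\mathscr E'_j$ and have coefficients in $\mathscr W_l$. So the $l$-th graded piece is:
\[\bigoplus_{|J|=l}\ \bigoplus_{e=l}^{j}\omega_{Y'_J}\otimes\rho^*\mathscr O_P(-e).\]
By Lemma \ref{L:cover}(2), $\rho$ is generically finite on each component of $Y'_J$. So Theorem \ref{T:KV} shows that $\mathscr H_j=\rho_*(\omega_{P'}(Y')\otimes\mathscr E'_j)$ satisfies $H^i(\mathscr H_j(q))=0$ for $i\ge1$ and $q\ge j+1$.

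Since $Y'\le\rho^*Y$, the trace of forms maps $\mathscr H_j$ to $\omega_P(Y)\otimes\mathscr F_j$. Over $P^\circ$ we have $\mathscr E'_j=\rho^*\mathscr E_j$, so there the image lies in $\omega_P(Y)\otimes\mathscr E_j$. This is then true everywhere, because $\mathscr F_j/\mathscr E_j$ is a torsion-free $\mathscr O_Y$-module. By Lemma \ref{L:cover}(3), $(\deg\rho)^{-1}\rho^*$ is a section of $\mathscr H_j\to\omega_P(Y)\otimes\mathscr E_j$ over $U$. As $\omega_P(Y)=\mathscr O_P(d-n-2)$, Lemma \ref{L:split} gives, for all $j\ge0$:
\[H^i(\mathscr E_j(m))=0\quad\text{for } i\ge1,\ m\ge d-n-1+j.\]
The statement follows from \eqref{E:K}.
\end{proof}
\end{proposition}

\section{The regularity bound}

In this section we improve Proposition \ref{P:van} in the Cohen--Macaulay case and deduce the main result. The determinantal description of the multiple loci used in Claim 1, and its relation with the conductor, go back to Gruson and Peskine \cite{GP1} and to Kleiman, Lipman and Ulrich \cite{KLU}.

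\begin{theorem}\label{T:main}
Let $X\subset\mathbb P^{n+2}$ be an integral nondegenerate complex variety of dimension $n\ge2$ and degree $d$. Suppose that all but finitely many points of $X$ are smooth or generic determinantal.
\begin{enumerate}
\item If $X$ is locally Cohen--Macaulay, then $X$ is $m$-normal for all $m\ge d-n$, and $\reg X\le d-1$.
\item In any case $\reg X\le d$.
\end{enumerate}
\begin{proof}
In the first two claims we suppose that $X$ is locally Cohen--Macaulay. We fix $l$ with $2\le l\le n$ and put:
\[c=\binom l2,\qquad \mathscr L=(\mathscr K_l/\mathscr K_{l-1})\otimes\omega_P(Y).\]
Let $N$ be the set of points whose fibre has length at least $l$, with its reduced structure. If $N$ is empty then $\mathscr L=0$, so we assume that it is not. Let $\pi:Z\to N$ be the normalization and let $\mu:\widetilde Z\to N$ be a resolution. Then $\mu_*\omega_{\widetilde Z}\subset\pi_*\omega_Z$.

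\begin{claim}
$\mathscr K_{l-1}$ is the ideal of $N$, the components of $N$ are strata of codimension $l$, and there is an injection $\kappa:(\pi_*\omega_Z)(c)\to\mathscr L$.
\begin{proof}[Proof of Claim 1]
The sheaf $f_*\mathscr O_X$ has projective dimension $1$. So $\mathscr E_d$ is a vector bundle of the same rank as $\mathscr F_d$, and $\det\mathscr F_d\otimes(\det\mathscr E_d)^{-1}=\mathscr O_P(d)$. Consider:
\[\mathscr Q=\coker(\mathscr F_{l-2}\to f_*\mathscr O_X)=\coker(\mathscr E_d\to\mathscr F_d/\mathscr F_{l-2}).\]
Its support is $N$. By Corollary \ref{C:lc}(1) and the finiteness of $\Sigma$, this has codimension at least $l$. So Theorem \ref{T:EN} applies.

In particular $N$ has pure codimension $l$. By Corollary \ref{C:lc}(1) again, the fibre over the general point of each component consists of $l$ reduced points $p_1,\dots,p_l$. At such a point $f_*\mathscr O_X\cong\bigoplus\mathscr O_P/(v_i)$ and $\mathscr Q\cong\mathscr O_P/(v_1,\dots,v_l)$. The latter isomorphism is the divided difference:
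\[h\mapsto\sum_i\frac{h(p_i)}{\prod_{j\ne i}(t(p_i)-t(p_j))}.\]
So the determinantal scheme is generically reduced, hence reduced. Thus $N$ is Cohen--Macaulay, $\mathscr Q$ is a torsion-free $\mathscr O_N$-module of rank one, and:
\begin{equation}\label{E:om}
\omega_N\cong(\Sym^{l-1}\mathscr Q)\Big(d-n-2+\tbinom{l-1}2\Big).
\end{equation}

The divided difference of a power of $t$ is a symmetric polynomial in the $t(p_i)$, so it is integral over $\mathscr O_N$. We therefore get an injection:
\[\mathscr Q\to(\pi_*\mathscr O_Z)(1-l),\]
which sends $t^{l-1}$ to $1$ and $t^l$ to $e_1=\sum t(p_i)$. By the definition of the ideals $\mathscr K_j$, it follows that $\mathscr K_{l-1}$ is the ideal of $N$ and that, locally:
\[\mathscr K_l/\mathscr K_{l-1}=\{g\in\mathscr O_N\mid ge_1\in\mathscr O_N\}.\]
In particular $\mathscr K_l/\mathscr K_{l-1}$ contains the conductor of $\pi$.

Since $(l-1)^2-\binom{l-1}2=c$, the injection and \eqref{E:om} give a map:
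\[\omega_N\to(\pi_*\mathscr O_Z)(d-n-2-c),\]
which is generically an isomorphism. Apply $\mathscr Hom(-,\omega_N)$ and recall that $\mathscr Hom(\omega_N,\omega_N)=\mathscr O_N$. We obtain an injection $(\pi_*\omega_Z)(c)\to\mathscr O_N(d-n-2)$. Its image is stable under multiplication by $\pi_*\mathscr O_Z$. So it lies in the twisted conductor, and hence in $\mathscr L$.
\renewcommand{\qedsymbol}{}
\end{proof}
\end{claim}

\begin{claim}
$H^1((\mathscr K_l/\mathscr K_{l-1})(q))=0$ for $q\ge d-n-1-c$.
\begin{proof}[Proof of Claim 2]
By Theorem \ref{T:KV} it suffices to show that the restriction of $\kappa$ to $(\mu_*\omega_{\widetilde Z})(c)$ has cokernel of finite length. This is clear if $l=n$, because then $N$ is a curve. So let $l<n$.

Let $\eta$ be a section of $\mathscr K_l\otimes\omega_P(Y)$ over a Zariski open subset of $U$. At a general point of $N$, order the $l$ branches of $Y$, take the iterated residue of $\eta$ along them, and multiply it by $\prod_{i<j}(t(p_i)-t(p_j))$. Both factors are alternating in the order. So their product $\iota(\eta)$ is a rational top form on $N$ with values in $\mathscr O(c)$. It vanishes exactly when $\eta$ is a section of $\mathscr K_{l-1}\otimes\omega_P(Y)$.

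We check that $\iota(\eta)$ is regular on $\widetilde Z$. Each component of $N$ is the image of a component $C$ of some $Y'_J$ with $|J|=l$. By Lemma \ref{L:cover}(3), $\rho^*\eta$ is a section of $\omega_{P'}(Y')$. So its residue on $C$ has at most simple poles, along the divisors $C\cap Y'_b$ with $b\notin J$. By Lemma \ref{L:cover}(2), the general point of each component of these divisors lies over a point of $P^\circ$ with $l+1$ preimages, where $\mathscr K_l$ vanishes. Hence the residue has no poles, and the pull-back of $\iota(\eta)$ to $C$ is regular. Resolving the generically finite map $C\dashrightarrow\widetilde Z$ and taking the trace, we see that $\iota(\eta)$ is regular.

So over $U$ we have injections:
\[(\pi_*\omega_Z)(c)\xrightarrow{\ \kappa\ }\mathscr L\xrightarrow{\ \iota\ }(\mu_*\omega_{\widetilde Z})(c)\subset(\pi_*\omega_Z)(c).\]
The composite is multiplication by a rational function on $Z$, which is regular outside the finite set $\pi^{-1}(\Sigma)$. The components of $Z$ are normal and projective, of dimension $n+1-l\ge2$. So this function is a nonzero constant on each of them. Hence the composite is bijective, and all three injections are isomorphisms over $U$.
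\renewcommand{\qedsymbol}{}
\end{proof}
\end{claim}

\begin{claim}
$X$ is $m$-normal for $m\ge d-1$. If $X$ is locally Cohen--Macaulay, it is $m$-normal for $m\ge d-n$.
\begin{proof}[Proof of Claim 3]
By Lemma \ref{L:K} we must show that:
\begin{equation}\label{E:goal}
H^1(\mathscr K_l(m-l))=0\quad\text{for } 1\le l\le d.
\end{equation}
In both cases $m-l>-n-2$. So, by Proposition \ref{P:Euler}, the vanishing \eqref{E:goal} for $l-1$ implies the one for $l$ as soon as:
\begin{equation}\label{E:step}
H^1((\mathscr K_l/\mathscr K_{l-1})(m-l))=0.
\end{equation}
By Corollary \ref{C:lc}(1), $\mathscr O_P/\mathscr K_n$ has finite length, so \eqref{E:step} always holds for $l>n$.

If $m\ge d-1$, Proposition \ref{P:van} gives \eqref{E:goal} for all $l\le n$, and we are done. Suppose now that $X$ is locally Cohen--Macaulay and $m\ge d-n$. Then Proposition \ref{P:van} gives \eqref{E:goal} for $l=1$. For $2\le l\le n$ we have $l\le1+\binom l2$, so \eqref{E:step} follows from Claim 2.
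\renewcommand{\qedsymbol}{}
\end{proof}
\end{claim}

We conclude by induction on $n$. Let $X_H$ be a general hyperplane section of $X$. It is integral and nondegenerate. The hyperplane misses $X_0$ and is transverse to the loci where the size $s$ of the matrix is constant. So all the points of $X_H$ are generic determinantal, and in particular $X_H$ is locally Cohen--Macaulay. Hence $\reg X_H\le d-1$, by \cite{GLP} if $n=2$ and by induction if $n\ge3$.

From the sequences $0\to\mathscr I_X(q-1)\to\mathscr I_X(q)\to\mathscr I_{X_H}(q)\to0$ and Serre's vanishing theorem we get:
\begin{equation}\label{E:hyp}
H^i(\mathscr I_X(q))=0\quad\text{for } i\ge2,\ q\ge\reg X_H-i.
\end{equation}
Since $d-n\le d-2$, both statements follow from \eqref{E:hyp} and Claim 3.
\end{proof}
\end{theorem}

The bound $d-1$ is attained in every dimension by the complete intersection of two quadrics. Kwak \cite{Kwak} shows that the only smooth threefolds in $\mathbb P^5$ attaining it are this complete intersection and the cubic scroll. Our normality bound extends his result as follows.

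\begin{corollary}
Let $X$ be as in Theorem \ref{T:main}(1). Then the homogeneous ideal of $X$ is generated in degrees at most $d-1$. If $n\ge4$ and $d\ge5$, then $\reg X\le d-2$.
\begin{proof}
The regularity bounds the degrees of the minimal generators, and this gives the first statement. By \eqref{E:hyp} and Theorem \ref{T:main}(1) we have:
\[\reg X\le\max\{\reg X_H,\ d-n+1\}.\]
For $n\ge4$ the singular locus has codimension at least $4$ in $X$. So a general linear section of dimension $3$ is smooth, and for $d\ge5$ its regularity is at most $d-2$ by \cite{Kwak}. The second statement follows by applying the inequality to the general linear sections of dimension $4,\dots,n$.
\end{proof}
\end{corollary}

\end{document}
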